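# Robust Mechanism Design with Informed Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer knows that agents observe certain signals, but not what else they observe or which equilibrium they play. In several settings without such baseline signals, Brooks and Du show that the best payoff she can guarantee equals the lowest potential of an information structure. We determine what becomes of this duality when agents are informed. It fails on an open set of environments. One correction restores it: information that changes no best response must be left out of the potential. The corrected duality holds for every objective and every full-support prior, provided some lottery makes all agents strictly better off than the status quo. With private values and transfers, no correction is needed. Under a common prior, therefore, dominant-strategy mechanisms have a maxmin foundation exactly when they have an approximate Bayesian one.

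## 1. Introduction

Mechanism design usually starts from a complete description of who knows what. Few designers have one. Informationally robust design responds by ranking mechanisms according to their *guarantee*, the designer's payoff in the worst equilibrium under the worst information structure. Its main tool is a duality. The *potential* of an information structure is the designer's payoff in the best equilibrium of the best mechanism, so no guarantee exceeds any potential. Brooks and Du (2020, 2021, 2024a) show that the highest guarantee equals the lowest potential in auctions, public expenditure, and bilateral trade. This equality is what certifies that a robust mechanism is optimal.

These results place no lower bound on what the agents know. They do not apply when bidders know their own values, or when an expert is known to have run a test. To our knowledge, whether the duality survives such *baseline information* has been an open problem. We solve it for baseline signals with full support, and for private values with transfers.

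A small example shows what can go wrong.

**Example 1.** A regulator chooses policy $0$ or $1$ and earns one if the policy matches an equally likely binary state. Ann and Bob each observe a bit. Either bit alone is independent of the state, but their sum modulo two equals the state with probability $0.9$. They receive a fixed fee for taking part, at no cost to the regulator, and do not care about the policy. The regulator may also pay bonuses at her own expense.

Whatever else the two agents know, they are willing to report their bits. Every potential is therefore at least $0.9$. But suppose they know nothing else. If Bob ignores his bit, Ann's bit is useless to her, whatever the bonuses, and conversely. Every mechanism thus has an equilibrium in which both bits are ignored, and the best guarantee is $0.5$.

The potential is too high because it credits the designer with information that no agent has a reason to use. Denti and Ravid (2023) study such information in games with rational inattention, and our approach echoes their idea of *separation*. The idea has two parts. First, an agent who pays for attention does not distinguish between signals that share a best response. Second, an arbitrarily small perturbation of payoffs suffices to give distinct beliefs separate best responses.

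The first part has a counterpart in our dual. Call an information structure *sufficient* if, given its signals, the baseline signals would change no agent's best response in any mechanism. For such a structure, compute the potential as if the baseline signals were unavailable. Theorem 1 says that the lowest potential computed in this way equals the best guarantee.

The second part has an analogue in the proof. A designer can build small separating perturbations into her mechanism at negligible cost. A worst case must therefore leave almost nothing for these perturbations to separate. This gives enough regularity to turn a worst case against *given* mechanisms into one information structure that limits *all* mechanisms.

**Example 1 (Continued).** The structure that reveals nothing is sufficient. Its potential without the baseline bits is $0.5$, which is the best guarantee.

One might suspect that the example depends on the agents' indifference to the policy. Theorem 2 shows that it does not: the uncorrected duality fails on an open set of payoffs and priors. Theorem 3 identifies a central case in which the uncorrected duality holds, namely when the designer can pay the agents and each type has its own best choice from some menu. This covers private values with arbitrary correlation, where bidders may know anything about one another that is consistent with a common prior.

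Together, these results show that the order of moves between the designer and Nature remains irrelevant when agents are informed. Equilibrium selection can matter, and we identify exactly how much.

**Related literature.** The closest work is that of Brooks and Du cited above, which follows Bergemann, Brooks and Morris (2016) and Du (2018); see Brooks and Du (2025) for a survey. We use their definitions of participation security, guarantee, and potential. They bound the guarantee by ordering each agent's actions on a line and considering one-step deviations. Brooks and Du (2024b) justify this ordering through a version of Myerson's (1997) dual reduction. Our Lemma 1 adapts their bound. With baseline signals, different types deviate in different directions and the line becomes a tree. Our arguments for matching the two bounds are designed for that tree.

Denti and Ravid (2023) trace their separation constraint to Denti (2021). Our sufficiency condition is a payoff-based weakening of individual sufficiency (Bergemann and Morris, 2016; see also Liu, 2015). That only preference-relevant distinctions can be elicited in all equilibria is familiar from Abreu and Matsushima (1992), Bergemann and Morris (2009), and Bergemann, Morris and Takahashi (2017). Our perturbations include small versions of the side bets of Crémer and McLean (1988). Lemma 3 is a standard quantitative form of the mean ergodic theorem (cf. Avigad, Gerhardy and Towsner, 2010).

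For private values, Chung and Ely (2007) obtain foundations for dominant-strategy mechanisms using beliefs that need not come from a common prior. Yamashita (2016) studies revenue guarantees in auctions with a common prior, and Bachrach et al. (2026) compare the guarantees of dominant-strategy and Bayesian mechanisms. Theorem 3 is a duality over all mechanisms, for any objective.

## 2. Setup

**Environment.** There are agents $i=1,\dots,N$, a finite set of states $\Theta$, and a finite set of outcomes $\Omega$. Agent $i$ observes a **baseline signal**, or type, $t_i$ from a finite set $T_i$. The pair $(t,\theta)$ has distribution $\mu\in\Delta(T\times\Theta)$, where $T=\prod_iT_i$. Agent $i$'s payoff is $u_i(\omega,\theta)$ and the designer's is $w(\omega,\theta)$. Both extend linearly to lotteries.

We maintain that there is a **status quo** $\omega_0$, with $u_i(\omega_0,\theta)=0$ for all $i$ and $\theta$. A lottery $q$ is **safe** for $i$ if $u_i(q,\theta)\ge0$ for all $\theta$. The environment **has surplus** if some lottery $z$ satisfies $u_i(z,\theta)>0$ for all $i$ and $\theta$. It suffices, for example, that the designer can make a small gift to everyone.

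**Mechanisms.** A **mechanism** $M$ consists of finite action sets $A_i$ and a map $m:\prod_iA_i\to\Delta(\Omega)$. We require participation security: each agent has a **secure action** that yields a lottery safe for him, whatever the others do.

**Information structures.** An **information structure** $S$ is a finitely supported joint distribution of $(s,t,\theta)$, where $s=(s_1,\dots,s_N)$ and $(t,\theta)\sim\mu$. Agent $i$ observes $(s_i,t_i)$ and then acts. Let $W^-(M,S)$ and $W^+(M,S)$ be the designer's lowest and highest payoffs across Bayes Nash equilibria.

**Values.** Define

$$
G=\sup_M\inf_S W^-(M,S),\qquad V=\inf_S\sup_M W^-(M,S),\qquad P=\inf_S\sup_M W^+(M,S).
$$

We call $G$ the **best guarantee** and $P$ the **lowest potential**. The value $V$ is what the designer can obtain in all equilibria when she learns the information structure before choosing the mechanism. Clearly $G\le V\le P$.

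## 3. A Characterization of the Best Guarantee

An information structure is **sufficient** if there are distributions $r_i(\cdot\mid s_i)\in\Delta(T_i)$ such that, for all $i$, $c\in T_i$, $\omega\in\Omega$, and signal profiles $\hat s$,

$$
\mathbb E\Big[u_i(\omega,\theta)\,\mathbf 1\{s=\hat s\}\,\big(\mathbf 1\{t_i=c\}-r_i(c\mid s_i)\big)\Big]=0. \tag{1}
$$

Condition (1) says that, as long as the others respond only to $s_{-i}$, learning $t_i=c$ rescales all of agent $i$'s payoffs by a common nonnegative factor. An agent who knows $s_i$ would then pay nothing to look at $t_i$.

Let $W^\circ(M,S)$ be the designer's highest equilibrium payoff in the game where each agent observes only $s_i$. The **separated potential** is

$$
P^*=\inf_{S\text{ sufficient}}\ \sup_M W^\circ(M,S).
$$

If $S$ is sufficient, (1) implies that every equilibrium of that game remains an equilibrium when the agents also observe their types. Hence $V\le P^*$. Any structure becomes sufficient once $t_i$ is included in $s_i$, so $P^*\le P$. Thus

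$$
G\le V\le P^*\le P.
$$

Our main result says that the first two inequalities are equalities.

**Theorem 1.** *If the environment has surplus and $\mu$ has full support, then $G=V=P^*$.*

A finite mechanism chosen in advance therefore does almost as well in the worst case as one tailored to the information structure. Moreover, every nearly optimal guarantee can be certified by a single finite information structure. The theorem needs no transfers and places no restriction on the objective. Without baseline signals every structure is sufficient, and the conclusion becomes $G=P$.

The proof has three steps. First, we let actions be words whose letters are types, and consider only the deviation in which an agent appends his true type. The minimax theorem yields a distribution of words against which every mechanism does poorly.

Second, we give each agent, as a signal, his word with a random number of final letters erased. The randomness makes the gain from appending a letter nearly equal to the loss from erasing one. That loss is nonnegative in every equilibrium, because an agent can always imitate a shorter signal. This bounds the potential.

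Third, we show that the true type adds almost nothing to this signal. Otherwise a small perturbation of the mechanism would separate the types and create a large gain from appending. A slight change to the distribution then makes sufficiency exact.

Surplus cannot simply be dropped.

**Example 2.** There are two agents, no baseline signals, and one project. The project gives the designer $1$. It gives each agent $1$ with probability $3/4$ and $-1$ otherwise, the same for both. Only the status quo is safe, so it is always an equilibrium for both to take their secure actions. Hence $G=V=0$. Under unanimity voting, however, a strategy profile that maximizes the agents' common payoff is an equilibrium. It gives them at least $1/2$, and so adopts the project with probability at least $1/2$. Hence $P^*\ge1/2$.

## 4. Generic Environments

Fix the finite sets and the status quo, and regard $(u,w,\mu)$ as a point in Euclidean space. A statement holds **generically** if it holds outside a closed set of measure zero. Example 2 illustrates the only robust way in which the hypotheses of Theorem 1 can fail.

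**Corollary 1.** *Generically, either the status quo is the only lottery that is safe for all agents, or $G=V=P^*$.*

Denti and Ravid (2023) find that separation generically leaves the set of equilibrium outcomes essentially unchanged. Our correction is not generically innocuous.

**Theorem 2.** *There is a nonempty open set of two-agent environments, all with surplus and full support, in which $P-G>1/3$.*

The proof perturbs Example 1. With enough outcomes, the designer can offset the agents' interest in the policy exactly, so truthful reporting remains an equilibrium. After a small change in the prior, Nature can still make both bits useless outside a publicly announced event of small probability.

## 5. Application: Private Values

When agents know their own values, some pairs $(t,\theta)$ are impossible and Theorem 1 does not apply. In this case separation delivers a stronger conclusion.

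The environment **admits payments** if, for every $i$, some lottery $z_i$ gives agent $i$ a positive payoff that is independent of the state, and gives every other agent zero in all states. Types are **separated** if, for every $i$, there is a menu of lotteries $(y_i(c))_{c\in T_i}$ such that

$$
u_i(y_i(t_i),\theta)>u_i(y_i(c),\theta)\quad\text{whenever }\mu(t,\theta)>0\text{ and }c\ne t_i.
$$

**Theorem 3.** *If the environment admits payments and types are separated, then $G=P$.*

Here $\mu$ is arbitrary, and values may be interdependent as long as the menus exist.

The proof cannot erase final letters, since each agent must know his type exactly. Instead, we delete letters at random throughout the word and then append the true type. This leaves an error that we cannot bound at any single deletion rate. However, the errors at widely spaced rates are nearly orthogonal, so their average is small.

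For the leading case, let $X$ be a finite set of allocations containing a null allocation $x_0$. Each $T_i$ is a set of distinct valuations $t_i:X\to\mathbb R$ with $t_i(x_0)=0$, and $\theta=t$. Utility is quasilinear. Payments lie in $\{-B,0,B\}$ for an arbitrary $B>0$, so lotteries yield any expected payment in $[-B,B]$. The designer maximizes revenue. Let $R$ be the highest revenue from a direct mechanism that is dominant-strategy incentive compatible and ex post individually rational.

**Corollary 2.** *In this setting, exactly one of the following holds.*

*(i) There are a mechanism and an $\varepsilon>0$ such that revenue is at least $R+\varepsilon$ in every equilibrium under every information structure.*

*(ii) For every $\varepsilon>0$ there is an information structure under which no equilibrium of any mechanism yields more than $R+\varepsilon$. In this case $G=R$.*

Chung and Ely (2007) distinguish two justifications for dominant-strategy mechanisms: they may maximize the worst case, or they may be optimal for some belief of the designer. Under a common prior, Corollary 2 makes these justifications equivalent up to an arbitrarily small error.

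## 6. Conclusion

Baseline information breaks the equality between guarantees and potentials. For full-support priors in environments with surplus, the entire discrepancy comes from information that agents have no reason to use. With private values and transfers, the discrepancy disappears.

Our results have limits. The outcome set is finite, so transfers are bounded. We identify values and do not show that the suprema and infima are attained. We also leave open whether $G=V$ for priors without full support when the hypotheses of Theorem 3 fail.

# Appendix

## A. Preliminary results

In Appendices A, B, and D we rescale payoffs so that $|u_i|\le1$ and $|w|\le1$. The environment has surplus, and $\eta=\min_{i,\theta}u_i(z,\theta)\in(0,1]$. The letter $C$ and the notation $O(\cdot)$ involve constants that depend only on the environment. Inside expectations we write $u_i(q)$ and $w(q)$ for $u_i(q,\theta)$ and $w(q,\theta)$.

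Let $\mathcal W_i$ be the set of finite words over the alphabet $T_i$, including the empty word, and let $\mathcal W=\prod_i\mathcal W_i$. A **rule** is a map $m:\mathcal W\to\Delta(\Omega)$. It is **secure** if $m(a)$ is safe for $i$ whenever $a_i$ is empty. Given $(a,t)$, let $a^{+i}=(a_it_i,a_{-i})$. For a function $g$ on $\mathcal W$ or $\mathcal W\times T$, let

$$\Delta_ig=g(a^{+i},t)-g(a,t).$$

**Lemma 1.** *For every integer $k\ge1$ there is a finitely supported random triple $(a,t,\theta)$, with $(t,\theta)\sim\mu$, such that every secure rule satisfies*

$$
\mathbb E[w(m(a))]+k\,\Gamma(m)\le G+\frac1k,\qquad\text{where }\ \Gamma(m)=\sum_i\mathbb E\big[u_i(m(a^{+i}))-u_i(m(a))\big]. \tag{2}
$$

*Proof.* Let $D=2Nk^2$. Write $a_i\langle n\rangle$ for the last $n$ letters of $a_i$, or all of them if the word is shorter. Consider mechanisms $\bar m$ whose actions are the words of length at most $D$, with the empty word as a secure action. For a distribution $\nu$ of $(a,t,\theta)$ on such words, with marginal $\mu$, set

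$$
\Phi(\bar m,\nu)=\mathbb E_\nu\Big[w(\bar m(a))+k\sum_i\Big(u_i\big(\bar m((a_it_i)\langle D\rangle,a_{-i})\big)-u_i(\bar m(a))\Big)\Big].
$$

Agent $i$ knows $t_i$, so he can always replace $a_i$ by $(a_it_i)\langle D\rangle$. In any equilibrium under any information structure, this deviation is unprofitable. The designer's payoff is therefore at least $\min_\nu\Phi(\bar m,\nu)$, and hence $G\ge\max_{\bar m}\min_\nu\Phi$. Both variables range over nonempty polytopes, and $\Phi$ is bilinear. By the minimax theorem, some $\nu$ satisfies $\Phi(\bar m,\nu)\le G$ for all $\bar m$.

Draw $(\bar a,t,\theta)$ from $\nu$, draw independent $n_i$ uniformly from $\{0,\dots,D-1\}$, and put $a_i=\bar a_i\langle n_i\rangle$. Given a secure rule $m$, let $\bar m(\bar a)$ be the average of $m(a)$ over the $n_i$. This is a mechanism of the above kind.

For $n\ge1$ we have $(\bar a_it_i)\langle n\rangle=\bar a_i\langle n-1\rangle t_i$. Given $(\bar a,t)$, the distributions of $(\bar a_it_i)\langle n_i\rangle$ and $a_it_i$ are thus within $1/D$ in total variation. The left side of (2) is consequently at most $\Phi(\bar m,\nu)+2Nk/D\le G+1/k$. ∎

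From now on, $(a,t,\theta)$ is the triple from Lemma 1. By (2), every secure rule has $\Gamma(m)\le3/k$. The next lemma applies this bound to simple perturbations.

**Lemma 2.** *(i) For all $i$ and $n\ge0$, $\Pr(|a_i|=n)\le C/k$.*

*(ii) For every lottery $q$ and bounded $g:\mathcal W\to\mathbb R$,*

$$
\Big|\sum_j\mathbb E[u_j(q)\,\Delta_jg]\Big|\le C\,\|g\|_\infty/k.
$$

*Proof.* For (i), let $m(a)=z$ if $|a_i|>n$ and $m(a)=\omega_0$ otherwise. Then $\Gamma(m)\ge\eta\Pr(|a_i|=n)$.

For (ii), assume $\|g\|_\infty\le1$, put $\rho=\eta/2$, and let

$$
m=(1-\rho)z+\rho\Big(\frac{1+g}{2}\,q+\frac{1-g}{2}\,\omega_0\Big).
$$

This lottery is always safe for everyone, because $(1-\rho)\eta-\rho\ge0$. Moreover, $\Gamma(m)=\frac\rho2\sum_j\mathbb E[u_j(q)\Delta_jg]$. Apply the bound to both $g$ and $-g$. ∎

## B. Proof of Theorem 1

It suffices to show that $P^*\le G+C/\sqrt L$ for all large integers $L$. Set

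$$
n=L^{2L+3},\qquad k=n^2,\qquad \beta_l=\frac1{nL^{2l}}\quad(l=1,\dots,L+1).
$$

Note that $\beta_l\le1/L$ and $1/(\beta_lk)\le1/L$.

Let $e_c\in\Delta(T_i)$ be the point mass at $c$. Define the discounted letter frequencies $f_l:\mathcal W_i\to\Delta(T_i)$ by letting $f_l$ be uniform at the empty word and setting

$$
f_l(a_ic)=(1-\beta_l)f_l(a_i)+\beta_le_c.
$$

**Lemma 3.** *There is $l\in\{1,\dots,L\}$ such that $\mathbb E\|f_l(a_i)-f_{l+1}(a_i)\|_2^2\le C/L$ for all $i$.*

*Proof.* Fix $i$, write $e=e_{t_i}$ and $f_l=f_l(a_i)$, and let $\langle x,y\rangle=\mathbb E[u_i(z)\,x\cdot y]$. Apply Lemma 2(ii) with $q=z$ and $g=f_l\cdot f_{l'}$, which depends only on $a_i$. This gives

$$
\beta_l\langle e-f_l,f_{l'}\rangle+\beta_{l'}\langle f_l,e-f_{l'}\rangle+\beta_l\beta_{l'}\langle e-f_l,e-f_{l'}\rangle=O(1/k).
$$

Taking $l'=l+1$ and dividing by $\beta_l$ yields $\langle e-f_l,f_{l+1}\rangle=O(1/L)$. Taking both indices equal to $l+1$ yields $\langle e-f_{l+1},f_{l+1}\rangle=O(1/L)$. Subtracting, $\langle f_{l+1}-f_l,f_{l+1}\rangle=O(1/L)$. Therefore

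$$
\langle f_l-f_{l+1},f_l-f_{l+1}\rangle=\langle f_l,f_l\rangle-\langle f_{l+1},f_{l+1}\rangle+O(1/L).
$$

The sum of these expressions over $l\le L$ and over agents is at most $C$. So for some $l$ the sum over agents is at most $C/L$. Finally, use $u_i(z,\theta)\ge\eta$. ∎

Fix this $l$ and put $H=nL^{2l+1}$. Then

$$
\beta_lH=L,\qquad \beta_{l+1}H=1/L,\qquad H/k\le1/L,\qquad k/H^2\le1/L.
$$

Write $a_i[d]$ for $a_i$ with its last $d$ letters erased; the result is empty if $d\ge|a_i|$. Draw $d_1,\dots,d_N$ uniformly from $\{1,\dots,H\}$, independently of one another and of $(a,t,\theta)$. Set

$$
s_i=a_i[d_i-1],\qquad s_i^-=a_i[d_i],\qquad r_i(\cdot\mid s_i)=f_{l+1}(s_i).
$$

Observe that $s_i^-$ is a function of $s_i$.

**Lemma 4.** *For all $i$, $c\in T_i$, $\omega\in\Omega$, and $\varphi:\mathcal W\to[-1,1]$,*

$$
\Big|\mathbb E\big[u_i(\omega)\,\varphi(s)\big(\mathbf 1\{t_i=c\}-r_i(c\mid s_i)\big)\big]\Big|\le C/\sqrt L.
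$$

*Proof.* Let $\tilde\varphi(a)$ be the average of $\varphi(s)$ over the $d_j$. Appending a letter to $a_j$ changes the distribution of $s_j$ by at most $1/H$ in total variation. Hence $|\Delta_j\tilde\varphi|\le2/H$ for all $j$.

Take $g(a)=\tilde\varphi(a)f_l(a_i)(c)$. For $j\ne i$ we have $|\Delta_jg|\le2/H$, while

$$
\Delta_ig=\beta_l\,\tilde\varphi(a)\big(\mathbf 1\{t_i=c\}-f_l(a_i)(c)\big)+O(1/H).
$$

Lemma 2(ii) with $q=\omega$ now gives

$$
\Big|\mathbb E\big[u_i(\omega)\varphi(s)\big(\mathbf 1\{t_i=c\}-f_l(a_i)(c)\big)\big]\Big|\le\frac C{\beta_lk}+\frac C{\beta_lH}\le\frac CL.
$$

Replacing $f_l(a_i)$ by $f_{l+1}(a_i)$ costs at most $C/\sqrt L$, by Lemma 3. Replacing $f_{l+1}(a_i)$ by $f_{l+1}(s_i)$ costs at most $\beta_{l+1}H=1/L$. ∎

Let $E$ be the event that every $s_j$ is nonempty. By Lemma 2(i), $\Pr(E^c)\le CH/k\le C/L$.

**Lemma 5.** *Suppose $(s,\theta)$ is drawn conditionally on $E$ and agent $i$ observes only $s_i$. Then every equilibrium of every mechanism gives the designer at most $G+C/L$.*

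*Proof.* Fix a mechanism and an equilibrium. Let $\hat S_j$ be the support of $s_j$ given $E$. For $b\in\prod_j\hat S_j$, let $m(b)$ be the equilibrium lottery at signal profile $b$. For all other $b\in\mathcal W$, let $m(b)=\omega_0$.

Agent $i$ can act as if his signal were $s_i^-$ when $s_i^-\in\hat S_i$, and take his secure action otherwise. Since this is unprofitable,

$$
\mathbb E\big[u_i(m(s))-u_i(m(s_i^-,s_{-i}))\big]\ge0. \tag{3}
$$

We may take this expectation unconditionally, because both lotteries equal $\omega_0$ outside $E$.

Now let $\tilde m(a)$ be the average of $m(s^-)$ over the $d_j$. This rule is secure. Since $(a_it_i)[d_i]=s_i$, inequality (2) for $\tilde m$ reads

$$
\mathbb E[w(m(s^-))]+k\sum_i\mathbb E\big[u_i(m(s_i,s_{-i}^-))-u_i(m(s^-))\big]\le G+1/k. \tag{4}
$$

To compare (3) with (4), condition on $(a,t,\theta)$. For fixed $b_{-i}$, the average over $d_i$ of $u_i(m(s_i,b_{-i}))-u_i(m(s_i^-,b_{-i}))$ telescopes, and is at most $2/H$ in absolute value. The distributions of $s_{-i}$ and $s_{-i}^-$ are within $N/H$ in total variation. The $i$th expectation in the sum in (4) therefore differs from the left side of (3) by at most $4N/H^2$. Similarly, $|\mathbb E[w(m(s))]-\mathbb E[w(m(s^-))]|\le2N/H$. Hence

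$$
\mathbb E[w(m(s))]\le G+\frac1k+\frac{2N}H+\frac{4N^2k}{H^2}\le G+\frac CL.
$$

Conditioning on $E$ changes the left side by $O(1/L)$. ∎

It remains to make sufficiency exact. We use Hoffman's (1952) error bound: for every matrix $Q$ there is a constant $\kappa$ such that, whenever the system $Qx\le b$ is solvable, every $x$ lies within $\ell^1$-distance $\kappa\|(Qx-b)^+\|_1$ of a solution. The constant does not depend on $b$.

For each profile $\hat s$ of nonempty signals that has positive probability, consider this system in $Y\in\mathbb R^{T\times\Theta}$:

$$
Y\ge0,\qquad \sum_tY(t,\theta)=\Pr(\hat s,\theta)\quad\text{for all }\theta,
$$

$$
\sum_{\theta}\sum_{t:\,t_i=c}u_i(\omega,\theta)Y(t,\theta)=r_i(c\mid\hat s_i)\sum_\theta u_i(\omega,\theta)\Pr(\hat s,\theta)\quad\text{for all }i,c,\omega.
$$

Its matrix depends only on the environment. It is solvable, since $Y(t,\theta)=\Pr(\hat s,\theta)\prod_ir_i(t_i\mid\hat s_i)$ is a solution.

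The vector $\Pr(\hat s,\cdot,\cdot)$ satisfies the first line. By Lemma 4, with $\varphi$ equal to the sign of the violation, its violations of the second line sum over $\hat s$ to at most $C/\sqrt L$. So there are solutions $Y_{\hat s}$ with

$$
\sum_{\hat s}\|Y_{\hat s}-\Pr(\hat s,\cdot,\cdot)\|_1\le C/\sqrt L.
$$

Put $\mu'=\sum_{\hat s}Y_{\hat s}$ and $\delta=\|\mu'-\mu\|_1/\min\mu$. Full support gives $\delta\le C/\sqrt L$. For large $L$ we thus have $\delta<1$ and $(1-\delta)\mu'\le\mu$.

Define an information structure with two parts. The first gives mass $(1-\delta)Y_{\hat s}(t,\theta)$ to $(\hat s,t,\theta)$. The second distributes $(t,\theta)$ according to the remainder $\mu-(1-\delta)\mu'$ and announces it publicly, using new signals. The marginal of $(t,\theta)$ is $\mu$. Condition (1) holds in the first part by construction, and in the second with $r_i(\cdot\mid s_i)=e_{t_i}$.

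The agents know which part has occurred. Within the first, $(s,\theta)$ has the distribution in Lemma 5. The second has probability $O(1/\sqrt L)$. Therefore $P^*\le G+C/\sqrt L$. ∎

## C. Proofs for Section 4

**Proof of Corollary 1.** The claim is trivial if $\Omega=\{\omega_0\}$. Otherwise, let

$$v(u)=\max_{q\in\Delta(\Omega\setminus\{\omega_0\})}\ \min_{i,\theta}\ u_i(q,\theta).$$

If $v(u)>0$, the environment has surplus. If $v(u)<0$, only $\omega_0$ is safe for everyone. The function $v$ is continuous, and adding a constant to all payoffs outside $\omega_0$ adds that constant to $v$. Hence $\{v=0\}$ is closed and, by Fubini's theorem, null. The priors without full support also form a closed null set. Apply Theorem 1. ∎

**Proof of Theorem 2.** Let $N=2$, $\Theta=T_1=T_2=\{0,1\}$, and

$$\Omega=\{\omega_0\}\cup(\{0,1\}\times\{1,\dots,5\}).$$

Choose affinely independent points $v^1,\dots,v^5\in(0,\infty)^4$, with coordinates indexed by $(i,\theta)$. Let $\bar v$ be their barycenter. Set

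$$
u_i((p,e),\theta)=v^e_{i,\theta},\qquad w((p,e),\theta)=\mathbf 1\{p=\theta\},\qquad w(\omega_0,\theta)=0.
$$

Under the prior $\mu^\circ$, the variables $\theta$ and $t_1$ are independent fair bits. The sum $t_1+t_2$ modulo two equals $\theta$ with probability $0.9$, independently of $(t_1,\theta)$. All nearby environments have surplus and full support. Below, $o(1)$ denotes a term that vanishes as the environment approaches this one.

In a nearby environment, for each $p$, the point $\bar v$ lies in the convex hull of the agents' payoff vectors from the outcomes $(p,1),\dots,(p,5)$. Some lottery $z^p$ over these outcomes thus yields exactly $\bar v$. Let each agent report a bit or opt out. Choose $\omega_0$ if someone opts out. Otherwise choose $z^p$, where $p$ is the sum of the reports modulo two. Truthful reporting is an equilibrium under every information structure, so $P\ge0.9-o(1)$.

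Next, write the nearby prior as $(1-\delta)\mu^\circ+\delta\mu'$ with $\delta=o(1)$. Announce which component was drawn. Reveal nothing more in the first component, and reveal $(t,\theta)$ in the second. Each $t_i$ is independent of $\theta$ under $\mu^\circ$, so this structure is sufficient for every $u$. If the agents observe only these announcements, the outcome in the first component is independent of $\theta$. Hence $G\le P^*\le0.5+o(1)$. ∎

## D. Proof of Theorem 3

Payments imply surplus, with $z=\frac1N\sum_iz_i$, so Appendix A applies. For an integer $L\ge2$, put

$$K_1=L^2,\qquad K_{l+1}=K_l^4,\qquad k=2K_L.$$

We show that $P\le G+C/\sqrt L$.

**Lemma 6.** *For all $i$ and all bounded $g:\mathcal W\times T\to\mathbb R$, we have $k\,|\mathbb E[\Delta_ig]|\le C\|g\|_\infty$.*

*Proof.* If $g$ does not depend on $t$, this is Lemma 2(ii) with $q=z_i$.

For general $g$, let $\ell(a_i)$ be the last letter of $a_i$, fixed arbitrarily for the empty word. With $\rho=\eta/2$, the rule

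$$m(a)=(1-\rho)z+\rho\,y_i(\ell(a_i))$$

is secure. Since types are separated, $\Gamma(m)$ is at least a positive constant times $\Pr(\ell(a_i)\ne t_i)$. Hence $\Pr(\ell(a)\ne t)\le C/k$.

Put $\tilde g(a)=g(a,\ell(a))$. On the event $\ell(a)=t$ we have $\Delta_ig=\Delta_i\tilde g$. The claim follows from the first case. ∎

Let $n_i$ be the number of consecutive copies of $t_i$ at the end of $a_i$, and put $x_i=(n_i+1)/k$. Passing from $a$ to $a^{+i}$ raises $x_i$ by $1/k$ and leaves the other $x_j$ unchanged.

**Lemma 7.** *For all $i$, $\mathbb E[x_i^{-1/2}]\le C$. For $i\ne j$, $\mathbb E[(x_ix_j)^{-1/2}]\le C$.*

*Proof.* Let $g=\min\{2,\sqrt{x_i/x_j}\}$. Then $\Delta_ig\ge0$. When $x_i\le x_j$, the inequality $x_i\ge1/k$ gives $k\Delta_ig\ge\frac13(x_ix_j)^{-1/2}$. Apply Lemma 6, and then exchange $i$ and $j$. For the first claim, use the same argument with $x_j$ replaced by $1$. ∎

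**Deleting letters.** For $K\in\{K_1,\dots,K_L\}$, form $b_i$ by keeping each letter of $a_i$ independently with probability $p=K/k\le1/2$. For $f:\mathcal W\times T\to\mathbb R$, let

$$\nabla_if(b,t)=f(b_it_i,b_{-i},t)-f(b,t),$$

and let $\mathcal T_Kf(a,t)$ be the average of $f(b,t)$ over the deletions. The operators $\nabla_i$ commute. An appended letter survives with probability $p$, so

$$
k\,\Delta_i\mathcal T_Kf=K\,\mathcal T_K\nabla_if. \tag{5}
$$

We also have, for $i\ne j$,

$$
|\mathcal T_K\nabla_if|\le\frac{3\|f\|_\infty}{\sqrt{Kx_i}},\qquad |\mathcal T_K\nabla_i\nabla_jf|\le\frac{9\|f\|_\infty}{K\sqrt{x_ix_j}}. \tag{6}
$$

To see this, condition on $(a,t)$. The word $b_i$ consists of a random prefix followed by $B_i\sim\mathrm{Bin}(n_i,p)$ copies of $t_i$, and all these variables are independent. The operator $\nabla_i$ shifts $B_i$ by one. Summation by parts therefore contributes, for each agent, the factor

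$$
\sum_h|\Pr(B_i=h-1)-\Pr(B_i=h)|=2\max_h\Pr(B_i=h).
$$

For $n_i\ge1$, Fourier inversion bounds the maximum by

$$\frac1{2\pi}\int_{\mathbb R}e^{-n_ipy^2/\pi^2}\,dy\le(n_ip)^{-1/2}.$$

Since $Kx_i\le2n_ip$, the factor is at most $3/\sqrt{Kx_i}$. This bound is immediate when $n_i=0$.

**Lemma 8.** *Fix $i\ne j$ and arbitrary functions $F_1,\dots,F_L:\mathcal W\times T\to[-1,1]$. Let $h_l=K_l\,\mathcal T_{K_l}\nabla_i\nabla_jF_l$. Then $\mathbb E\big|\sum_lh_l\big|\le C\sqrt L$.*

*Proof.* Put $J=\sqrt{x_ix_j}$ and $\psi_l=\mathcal T_{K_l}\nabla_jF_l$. By (5), $h_l=k\Delta_i\psi_l$. By (5) and (6),

$$
|\psi_l|\le\frac3{\sqrt{K_lx_j}},\qquad |h_l|\le\min\Big\{\frac9J,\ 6\sqrt{\frac{K_l}{x_i}},\ 4K_l\Big\},\qquad |k\Delta_ih_l|\le\frac{12K_l^{3/2}}{\sqrt{x_i}}.
$$

In particular, Lemma 7 gives $\mathbb E[Jh_l^2]\le C$.

Let $l<l'$, and write $K=K_l$, $K'=K_{l'}$, and $g=Jh_l$. The product rule gives

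$$
\mathbb E[Jh_lh_{l'}]=k\,\mathbb E[\Delta_i(g\psi_{l'})]-\mathbb E\big[\psi_{l'}(a^{+i},t)\,k\Delta_ig\big].
$$

We have $|g\psi_{l'}|\le18\sqrt{K/K'}$, so Lemma 6 bounds the first term by $C\sqrt{K/K'}$. For the second term, $|k\Delta_iJ|\le\frac12\sqrt{x_j/x_i}$ implies

$$
|k\Delta_ig|\le12K^{3/2}\sqrt{x_j}+2K\sqrt{x_j/x_i}.
$$

By the bound on $\psi_{l'}$ and Lemma 7, the second term is at most $CK^{3/2}/\sqrt{K'}$ in absolute value. Since $K'\ge K^4$ and $K\ge L^2$, we obtain $|\mathbb E[Jh_lh_{l'}]|\le C/L$.

It follows that $\mathbb E[J(\sum_lh_l)^2]\le CL$. The Cauchy–Schwarz inequality and $\mathbb E[1/J]\le C$ complete the proof. ∎

**Completing the proof.** Let $S_l$ be the information structure with signals $s_i=b_it_i$, where letters are kept with probability $K_l/k$. The signal $s_i$ determines both $t_i$ and $b_i$.

For each $l$, fix any mechanism and any equilibrium under $S_l$, and let $W_l$ be the designer's payoff. Define a rule $m_l$ as follows. Agent $i$ plays his equilibrium strategy at a word in the support of $s_i$, and plays his secure action at every other word. This rule is secure, because $s_i$ is never empty.

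Agent $i$ does not gain by acting as if his signal were $b_i$. Hence

$$
W_l\le\mathbb E[w(m_l(s))]+K_l\sum_i\mathbb E\big[u_i(m_l(s))-u_i(m_l(b_i,s_{-i}))\big]. \tag{7}
$$

On the other hand, applying (2) to the secure rule $\mathcal T_{K_l}m_l$ and using (5) gives

$$
\mathbb E[w(m_l(b))]+K_l\sum_i\mathbb E\big[u_i(m_l(s_i,b_{-i}))-u_i(m_l(b))\big]\le G+1/k. \tag{8}
$$

Pass from the left side of (8) to the right side of (7) by replacing $b_j$ with $s_j$, one agent at a time. The difference is

$$
\sum_{j,\omega}\mathbb E\big[w(\omega)\,\mathcal T_{K_l}\nabla_jF_l^{j\omega}\big]+\sum_{i\ne j}\sum_\omega\mathbb E\big[u_i(\omega)\,K_l\mathcal T_{K_l}\nabla_i\nabla_jF_l^{ij\omega}\big].
$$

Here each $F$ is the probability that $m_l$ assigns to $\omega$ after a fixed set of other agents have appended their types. Thus each $F$ takes values in $[0,1]$.

The first sum is at most $C/\sqrt{K_l}\le C/L$, by (6) and Lemma 7. In the second sum, the weights $u_i(\omega,\theta)$ do not depend on $l$. By Lemma 8, its average over $l$ is at most $C/\sqrt L$. Therefore

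$$
\frac1L\sum_lW_l\le G+C/\sqrt L.
$$

The mechanisms and equilibria were arbitrary, so

$$P\le\frac1L\sum_l\sup_MW^+(M,S_l)\le G+C/\sqrt L.$$

Let $L\to\infty$. ∎

## E. Proof of Corollary 2

The null allocation with zero payments is a status quo. Paying $B$ to one agent shows that the environment admits payments.

To separate types, choose $\lambda$ larger than the absolute value of every valuation, and choose a small $\gamma>0$. Let $y_i(c)$ select each $x\ne x_0$ with probability $\gamma(\lambda+c(x))$, and select $x_0$ otherwise. Let it charge agent $i$ the expected amount $\frac\gamma2\sum_xc(x)^2$. For small $\gamma$ this is feasible. The payoff of type $t_i$ is a term independent of $c$, minus $\frac\gamma2\sum_x(c(x)-t_i(x))^2$. It is uniquely maximized at $c=t_i$.

Theorem 3 therefore gives $G=P$. Add to an optimal dominant-strategy mechanism an action with which any agent can impose the status quo. Truthful reporting is then an equilibrium under every information structure, so $P\ge R$. Statement (i) is equivalent to $G>R$, and statement (ii) is equivalent to $P=R$. ∎
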